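\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newcommand{\bproof}{\noindent{\bf Proof.}\ }
\newcommand{\eproof}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\medskip}
\newcommand{\dbf}{\mathbf d}
\newcommand{\nbf}{\mathbf n}
\newcommand{\cbf}{\mathbf c}
\newcommand{\fbf}{\mathbf f}
\newcommand{\vbf}{\mathbf v}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Vcal}{\mathcal V}

\begin{document}

\title{Optical Queues With a Limited Number of Recirculations:
All Optimal Greedy Constructions and the Optimal Exponent Under Arbitrary Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large an optical queue can be built from a crossbar switch and $M$ fiber delay lines
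if no packet may recirculate more than $k$ times?
For 2-to-1 FIFO multiplexers, linear compressors, and linear decompressors
operated under the standard self-routing scheme,
Huang and Cheng proved that there are at most two optimal constructions,
and found their exact number when $\gcd(M,k)\le 2$.
We first complete this theorem: there are exactly two whenever $\gcd(M,k)\ge 2$,
and we give them in closed form.

Our main result removes the assumption on the routing scheme.
Let $B^*(M,k)$ be the largest queue size attainable with arbitrary delays and arbitrary control.
We prove that, as $M\to\infty$ and uniformly in $k\ge1$,
\[
\log_2 B^*(M,k)=(1+o(1))\,M\min\{1,\ (1+\rho)\log_2(1+\rho)-\rho\log_2\rho\},\qquad \rho=k/M.
\]
For every fixed $0<\rho<1$, this exceeds the size given by the optimal self-routing constructions
by a factor exponential in $M$.
In particular, $0.294M$ recirculations suffice for size $2^{(1-o(1))M}$,
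although even unlimited recirculation cannot give more than $2^M-1$.
\end{abstract}

\section{Introduction}

An optical packet can be buffered without conversion to electronics
by sending it through Switches and fiber Delay Lines (SDL).
Every such passage weakens the signal and adds noise,
so a packet survives only a limited number of recirculations.
We ask how large a queue can be built from $M$ fibers when each packet is allowed at most $k$ passes.
The queues considered are 2-to-1 FIFO multiplexers, linear compressors, and linear decompressors.

The known constructions of these queues \cite{CCLC06,CCCL09}
route a packet by the $\mathcal C$-transform of its delay.
The fiber delays $\dbf_1^M=(d_1,\ldots,d_M)$ are scanned from the last to the first,
and a fiber is selected whenever it fits into what is left of the packet's delay.
With at most $k$ recirculations, the queue size is the \emph{maximum representable integer} $B(\dbf_1^M;k)$,
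the largest $x\le\sum_i d_i$ such that each of $0,1,\ldots,x$ selects at most $k$ fibers.
Cheng \cite{Cheng08} treated delays that are powers of two.
Cheng \emph{et al.} \cite{PartI} showed that for $1\le k\le M-1$ every best choice of delays is \emph{greedy}.
This means that, for some $\nbf=(n_1,\ldots,n_k)$ in
\[
\Ncal_{M,k}=\Big\{\nbf\in(\mathbb Z^+)^k:\ n_1\ge2,\ \sum_{i}n_i=M\Big\},
\]
with partial sums $s_i=n_1+\cdots+n_i$, we have
\begin{equation}\label{eq:greedy}
d_{s_i+j}=B(\dbf_1^{s_i+j-1};i+1)+1\qquad(0\le i<k,\ 1\le j\le n_{i+1}).
\end{equation}
Let $G(M,k)$ be the maximum of $B(\dbf_1^M;k)$ over these sequences,
and call $\nbf$ \emph{optimal} if it attains the maximum.
The main theorem of Huang and Cheng \cite[Theorem~9]{PartII} says that
there is one optimal sequence if $\gcd(M,k)=1$, that there are two if $\gcd(M,k)=2$,
and that there are at most two if $\gcd(M,k)\ge3$.
The candidates are produced by a recursion that follows Euclid's algorithm.
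To our knowledge, $G(M,k)$ is the largest queue size known so far.

Two questions remain.
The first is which candidates are optimal when $\gcd(M,k)\ge3$.
We show that both always are (Theorem~\ref{thm:greedy}).
The second is whether these constructions are still optimal
when the routing scheme is not prescribed, and if not, what the optimum is.
We show that they are not, and we determine the logarithm of the optimum
asymptotically over the whole range of $k$ (Theorem~\ref{thm:main}).
There are two simple obstructions:
the fibers must be long enough to store the packets,
and there must be enough routes to realize every delay.
We prove that, in the exponent, the need to avoid collisions imposes no further loss.

Several ingredients have earlier sources.
The first theorem builds on \cite{PartII} and on the reversal symmetry of continuants;
for related extremal problems, see \cite{Ramharter,DEZ}.
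If collisions are ignored, the second question becomes the postage stamp problem (see \cite{stamps}),
from which the counting bound comes.
A logarithmic lower bound on the number of fibers was proved for priority queues in \cite{SA06}.
Our construction uses the $\mathcal C$-transform \cite{CCLC06},
the time interleaving of SDL elements \cite{CLT04},
and a doubling argument in the manner of Erd\H{o}s and R\'enyi \cite{ER65}.
It equalizes load by deterministic offsets,
in the spirit of convolutional interleavers \cite{Forney} and load-balanced switches \cite{CLJ02}.

Section~\ref{sec:results} states the results.
They are proved in Sections~\ref{sec:greedy} and~\ref{sec:main},
with the supporting proofs in the appendices.
Section~\ref{sec:conclusion} concludes.

\section{The Optimal Constructions}\label{sec:results}

We begin with the greedy constructions.
For $1\le k<M$, let $\cbf(M,k)$ and $\cbf'(M,k)$ be the sequences of $k$ positive integers
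with sum $M$ whose partial sums are, respectively,
\[
\lceil iM/k\rceil\quad\text{and}\quad\lfloor iM/k\rfloor+1\qquad(0<i<k).
\]

\begin{theorem}\label{thm:greedy}
Let $1\le k\le M-1$.
The optimal sequences over $\Ncal_{M,k}$ are exactly $\cbf(M,k)$ and $\cbf'(M,k)$.
They coincide if $\gcd(M,k)=1$ and are distinct if $\gcd(M,k)\ge2$.
\end{theorem}

\begin{example}
The case $M=24$, $k=9$ is left undecided in \cite{PartII}.
Here $\cbf=(3,3,2,3,3,2,3,3,2)$ and $\cbf'=(3,3,3,2,3,3,2,3,2)$.
Both give $G(24,9)=330687$.
\end{example}

To discuss arbitrary routing, we need to specify the queues and the hardware.
Time is slotted, a link carries at most one packet per slot, and the system starts empty.
A packet has an arrival slot $t$, a departure slot $e$, and a delay $x=e-t$.

\begin{definition}\label{def:queues}\textbf{(Queues of size $B$)}

(i) A \emph{2-to-1 FIFO multiplexer} receives up to two packets per slot.
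It sends out one packet, in order of arrival, in every slot in which a packet is present.
An arriving packet is discarded at once if, and only if,
more than $B$ packets would otherwise remain at the end of the slot.

(ii) A \emph{linear compressor} serves every sequence of packets $(t_n,e_n)$
in which $t_n$ and $e_n$ are strictly increasing, $0\le e_n-t_n\le B$,
and $e_{n+1}=e_n+1$ whenever $t_{n+1}\le e_n$.

(iii) A \emph{linear decompressor} is defined as in (ii),
with $t_{n+1}=t_n+1$ in place of $e_{n+1}=e_n+1$.

In all three cases, the departure slot of a packet is known when it arrives.
\end{definition}

\begin{definition}\label{def:construction}\textbf{(Constructions)}
An \emph{$(M,k)$-construction} consists of one crossbar switch and $M$ fibers with positive integer delays,
each leading from an output of the switch back to an input.
The other ports of the switch are the external links.
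The control may be any causal rule under which each packet makes at most $k$ \emph{passes} through fibers,
repeated passes through one fiber being counted separately.
For a given type of queue, $B^*(M,k)$ is the largest size realized by an $(M,k)$-construction.
\end{definition}

This is exactly the hardware used for multiplexers in \cite{PartI,PartII}.
The compressors and decompressors of those papers use a chain of $2\times2$ switches,
which one crossbar can imitate. Hence $B^*(M,k)\ge G(M,k)$ for each type of queue.

From now on, $\log$ is to base 2. For $\rho>0$, put
\[
H(\rho)=(1+\rho)\log(1+\rho)-\rho\log\rho,\qquad C(\rho)=\min\{1,H(\rho)\}.
\]
The function $H$ is increasing, and $H(\rho_*)=1$ at $\rho_*=0.2938\ldots$.

\begin{theorem}\label{thm:main}
For each of the three types of queues, and all $M,k\ge1$,
\begin{equation}\label{eq:upper}
B^*(M,k)+1\le\min\left\{2^M,\binom{M+k}{k}\right\}\le2^{MC(k/M)}.
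\end{equation}
Moreover, as $M\to\infty$, uniformly in $k\ge1$,
\begin{equation}\label{eq:main}
\log B^*(M,k)=(1+o(1))\,MC(k/M).
\end{equation}
\end{theorem}

Thus size $2^{(1-o(1))M}$ is attainable if and only if $k\ge(\rho_*-o(1))M$.
The following corollary is proved in Appendix~\ref{app:gap}.

\begin{corollary}\label{cor:gap}
For every $0<\rho<1$ there is $\delta>0$ such that
$B^*(M,k)\ge2^{\delta M}G(M,k)$ for $k=\lceil\rho M\rceil$ and all large $M$.
\end{corollary}

\begin{example}
Let $M=nk$ with $n\ge2$ fixed.
By Theorem~\ref{thm:greedy} and the recurrence (\ref{eq:rec}) below,
$G(M,k)^{1/k}$ tends to $(n+2+\sqrt{n^2+4n-4})/2$.
The exponents compare as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$k/M$ & $1/10$ & $1/4$ & $1/3$ & $1/2$\\ \hline
$\lim M^{-1}\log G(M,k)$ & $0.356$ & $0.624$ & $0.730$ & $0.886$\\ \hline
$\lim M^{-1}\log B^*(M,k)$ & $0.483$ & $0.902$ & $1$ & $1$\\ \hline
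\end{tabular}
\end{center}
\end{example}

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

We use two earlier results. The first evaluates a greedy construction.

\begin{theorem}[{\cite{PartI}; see \cite[Theorem~17]{PartII}}]\label{thm:value}
Let $\dbf_1^M$ be given by (\ref{eq:greedy}), and put $X_i=1+d_{s_1}+\cdots+d_{s_i}$.
Then $d_{s_1}=n_1$, $d_{s_i}=2d_{s_{i-1}}+(n_i-1)X_{i-1}$ for $2\le i\le k$,
and $B(\dbf_1^M;k)=X_k-1$.
\end{theorem}

Since $d_{s_i}=X_i-X_{i-1}$, we obtain
\begin{equation}\label{eq:rec}
X_0=1,\qquad X_1=n_1+1,\qquad X_i=(n_i+2)X_{i-1}-2X_{i-2}.
\end{equation}
By induction,
\begin{equation}\label{eq:ratio}
n_i+1\le X_i/X_{i-1}<n_i+2.
\end{equation}

The second result needs two maps.
Let $M=qk+r$ with $0<r<k$, and take a sequence of $r$ positive integers
with partial sums $0=\sigma_0<\sigma_1<\cdots<\sigma_r=k$.
Its image under $L_{M,k}$ is the sequence of length $k$ that has $q+1$
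in positions $\sigma_0+1,\ldots,\sigma_{r-1}+1$ and $q$ elsewhere.
Its image under $R_{M,k}$ has $q+1$ in positions $\sigma_1,\ldots,\sigma_r$ and $q$ elsewhere.

\begin{theorem}[{\cite[Theorem~9 and Algorithm~10]{PartII}}]\label{thm:HC}
Run Euclid's algorithm $r_{i-2}=q_ir_{i-1}+r_i$ from $r_{-1}=M$, $r_0=k$ until $r_J=0$.
Start with the sequence $(q_J,\ldots,q_J)$ of length $r_{J-1}$.
If $r_{J-1}\ge2$, start also with $(q_J+1,q_J,\ldots,q_J,q_J-1)$ when $J$ is odd,
and with its reversal when $J$ is even.
For $i=J-1,\ldots,1$, apply $L_{r_{i-2},r_{i-1}}$ if $i$ is odd and $R_{r_{i-2},r_{i-1}}$ if $i$ is even.
Every optimal sequence over $\Ncal_{M,k}$ is one of the resulting sequences.
\end{theorem}

\bproof \textbf{(Proof of Theorem~\ref{thm:greedy})}
Define $\fbf(M,k)$ and $\fbf'(M,k)$ like $\cbf$ and $\cbf'$,
but with partial sums $\lfloor iM/k\rfloor$ and $\lceil iM/k\rceil-1$. We claim that
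\begin{align*}
L_{M,k}\,\fbf(k,r)&=\cbf(M,k), & L_{M,k}\,\fbf'(k,r)&=\cbf'(M,k),\\
R_{M,k}\,\cbf(k,r)&=\fbf(M,k), & R_{M,k}\,\cbf'(k,r)&=\fbf'(M,k).
\end{align*}
For $0<i<k$, the $i$th partial sum of the image is
$qi+|\{0\le j<r:\sigma_j<i\}|$ under $L_{M,k}$,
and $qi+|\{0<j<r:\sigma_j\le i\}|$ under $R_{M,k}$.
In the four cases, the condition on $j$ reads $j<ir/k$, $j\le ir/k$, $j\le ir/k$, and $j<ir/k$.
The counts are therefore $\lceil ir/k\rceil$, $\lfloor ir/k\rfloor+1$, $\lfloor ir/k\rfloor$,
and $\lceil ir/k\rceil-1$. This proves the claim.

The starting sequences in Theorem~\ref{thm:HC} are $\cbf,\cbf'$ for odd $J$ and $\fbf,\fbf'$ for even $J$,
with arguments $(r_{J-2},r_{J-1})$.
By the claim, every optimal sequence is $\cbf(M,k)$ or $\cbf'(M,k)$.
These two differ exactly when $k$ divides $iM$ for some $0<i<k$, that is, when $\gcd(M,k)\ge2$.

It remains to show that they have the same value. We may assume $k\ge2$.
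By (\ref{eq:rec}), $X_k$ is the determinant of the symmetric tridiagonal matrix
with diagonal $(n_1+1,n_2+2,\ldots,n_k+2)$ and off-diagonal entries $\sqrt2$.
The substitution
\[
(n_1,\ldots,n_k)\mapsto(n_k+1,n_{k-1},\ldots,n_2,n_1-1)
\]
reverses this diagonal, and so preserves $X_k$.
It replaces $s_i$ by $M+1-s_{k-i}$ for $0<i<k$.
Since $M+1-\lceil(k-i)M/k\rceil=\lfloor iM/k\rfloor+1$, it takes $\cbf(M,k)$ to $\cbf'(M,k)$.
\eproof

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Reduction to a Routing Problem}

Call a finite set of packets \emph{admissible} if their departure slots are distinct,
and any two of them satisfy
\begin{equation}\label{eq:adm}
e<e'\ \text{ and }\ t'\le e\quad\Longrightarrow\quad t\le t'\ \text{ and }\ e'-e\le2(t'-t)+1.
\end{equation}
Any finite set of packets served by a multiplexer or a compressor is admissible.
Indeed, these queues preserve order,
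and if $t'\le e<e'$, then a packet departs in every slot of $[e,e']$.
These $e'-e+1$ packets all arrived in $[t,t']$, at most two per slot.

A \emph{collision} occurs when two packets enter the same fiber in the same slot.
The substance of the theorem is the following proposition.

\begin{proposition}\label{prop:route}
Fix $0<\rho<\rho_*$. There is a constant $K$, and for every large $m$ a constant $K_m$,
such that the following holds for all $N\ge1$.
There is a set of at most $N(m+Km^{2/3})+K_m$ fibers on which
every admissible set of packets with delays at most $2^{H(\rho)mN}$ can be routed without collisions,
with at most $N(\rho m+Km^{2/3})+K_m$ passes per packet.
The routes can be fixed one packet at a time, in any order,
without knowledge of the packets not yet treated.
\end{proposition}

\bproof \textbf{(Proof of Theorem~\ref{thm:main})}
\emph{Upper bound.}
Suppose that size $B$ is realized, and let $0\le x\le B$.
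Each type of queue has an input in which, from some slot on,
one packet arrives in every slot and has delay $x$.
(For a multiplexer, begin with $x$ slots of two arrivals each.)
Thus $x$ is a sum of at most $k$ fiber delays, which gives $B+1\le\binom{M+k}{k}$.

Under the same input, $x$ packets are eventually stored at all times,
and they all lie in fibers of delay at most $x$.
Hence $\sum_{d_i\le x}d_i\ge x$.
Sort the delays increasingly and put $D_j=d_1+\cdots+d_j$.
If $D_j<B$, then taking $x=D_j+1$ shows that $j<M$ and $d_{j+1}\le D_j+1$.
If $B\ge2^M$, induction gives $D_j\le2^j-1<B$ for all $j\le M$, which is impossible at $j=M$.
The last inequality in (\ref{eq:upper}) is the usual entropy bound on a binomial coefficient.

\emph{Lower bound.}
By passing to subsequences, it suffices to prove (\ref{eq:main})
when $k/M\to\rho_0\in[0,\infty]$.

If $\rho_0=0$, then $MC(k/M)=k\log(M/k)+O(k)$.
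Every entry of $\cbf(M,k)$ is at least $\lfloor M/k\rfloor$,
so (\ref{eq:ratio}) gives $B^*(M,k)+1\ge G(M,k)+1\ge(M/k)^k$. This suffices.

If $\rho_0>0$, fix $0<\rho<\min\{\rho_0,\rho_*\}$
and a large $m$ with $\rho+Km^{-1/3}<\rho_0$.
Apply Proposition~\ref{prop:route} with $N=\lfloor(M-K_m)/(m+Km^{2/3})\rfloor$.
For large $M$, it uses at most $M$ fibers and at most $k$ passes.
Fixing each route on arrival gives a multiplexer and a compressor
of size $\lfloor2^{H(\rho)mN}\rfloor$.

For a decompressor, the reflected packets $(-e,-t)$ form an admissible set.
We route each reflected packet when the original arrives,
which is allowed because the order is arbitrary,
and we send the original along the reversed route.
Reversal creates no collision, since two packets enter a fiber together
exactly when they leave it together.

In all three cases,
$\liminf M^{-1}\log B^*(M,k)\ge H(\rho)/(1+Km^{-1/3})$.
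Let $m\to\infty$, and then let $\rho$ increase to $\min\{\rho_0,\rho_*\}$.
\eproof

The rest of this section proves Proposition~\ref{prop:route}. The idea is as follows.
We write a delay in a large base $b$, and give each digit a \emph{block} of about $m$ fibers.
A block can realize any digit in about $\rho m$ passes.
These short routes would collide if used freely,
so we run them on a fixed timetable that offers all digits at comparable rates.
To spread the demand over the digits, each packet sets aside an offset
that shifts all of its low digits at once, and makes up this offset in a single final pass.

The timetable has a latency that a packet cannot afford in its highest digits.
Those digits are realized by the $\mathcal C$-transform, on the same fibers.
A few additional fibers keep the two uses apart.

\subsection{The Fibers}

Fix $0<\rho<\rho_*$, and put $\gamma=2^{H(\rho)}\in(1,2)$.
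Constants in $O(\cdot)$ depend only on $\rho$.
Let $\kappa=\lfloor\rho m\rfloor$, and let $\Vcal$ be the set of vectors
$\vbf=(v_1,\ldots,v_m)$ of nonnegative integers with sum $\kappa$.
The following lemma is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
For all large $m$, there are positive integers $a_1\le\cdots\le a_m<b$ and $f_1,\ldots,f_\nu\le b$,
where $\nu=O(m^{2/3})$, with the following properties.

(i) $b\ge\gamma^m$, $a_1=O(m)$, $a_{i+1}\le2a_i$ for $i<m$, and $b\le2a_m$.

(ii) $b\equiv0$ and $a_i\equiv1\pmod\kappa$ for all $i$.

(iii) Each residue modulo $b$ is attained by $\sum_iv_ia_i+\sum_{l\in E}f_l$
for at least $0.95\cdot2^\nu|\Vcal|/b$ pairs $(\vbf,E)$
with $\vbf\in\Vcal$ and $E\subseteq\{1,\ldots,\nu\}$.
\end{lemma}

Fix a large $m$ and these integers, and put
\begin{gather*}
P=\kappa2^\nu|\Vcal|,\qquad U=bP,\qquad S_j=3Ub^j,\qquad A=\lceil m/\kappa\rceil,\\
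\lambda=\kappa+\nu+1,\qquad\Lambda_j=\lambda(S_1+\cdots+S_j),\qquad\Lambda_0=0.
\end{gather*}
None of these depends on $N$, and $2\le A=O(1)$.
We shall route all delays less than $S_N$. This suffices, because $S_N>\gamma^{mN}$.

Write each slot $s\in\mathbb Z$ as
\[
s=pU+\phi b+g,\qquad0\le\phi<P,\quad0\le g<b.
\]
We call $p$ its \emph{frame}, $\phi$ its \emph{phase}, and $g$ its \emph{group}.

The fibers are listed below. The first five rows form block $j$, for $0\le j<N$,
and the last three rows are shared by all blocks.
Each listed delay gives a separate \emph{pool} of identical fibers.
A packet that needs a pool in some slot reserves any of its fibers that is still free in that slot.
\begin{center}
\begin{tabular}{|l|l|c|}\hline
Name & Delays & Pool size\\ \hline
main & $2^iS_j$ for $1\le2^i<a_1$, and $a_1S_j,\ldots,a_mS_j$ & $1$\\
correction & $f_1S_j,\ldots,f_\nu S_j$ & $A$\\
carry & $2^iS_{j+1}$ for $1\le2^i<\lambda$ & $A$\\
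padding & $S_{j+1}-4U$ & $2$\\
slow & $1$ and $S_j-1$ & $4$\\ \hline
entry & $1,2,\ldots,S_{4b}-1$ & $2$\\
transfer (four sets) & $b,2b,\ldots,(2P-1)b$ & $A\lceil N/P\rceil$\\
exit & $i(S_0+\cdots+S_{\ell-1})$ for $1\le i\le b-2$, $0<\ell<N$, $2b\mid\ell$ & $1$\\ \hline
\end{tabular}
\end{center}
A block has $m+O(m^{2/3})$ fibers.
There are at most $8A(N+P)$ transfer fibers and at most $N/2$ exit fibers,
and the number of entry fibers does not depend on $N$.
The total is therefore as stated in Proposition~\ref{prop:route}.

\subsection{The Timetable}

Fix a block $j$. The \emph{row} of a slot $s$ is $\lfloor s/S_j\rfloor\bmod\kappa$.
It depends only on the frame of $s$.
By Lemma~\ref{lem:code}(ii), a pass through a fiber $a_iS_j$ raises the row by one,
and a pass through a carry fiber preserves it.

Label the $P$ phases bijectively by the triples $(\vbf,E,\theta_0)$,
where $\vbf\in\Vcal$, $E\subseteq\{1,\ldots,\nu\}$, and $\theta_0\in\mathbb Z_\kappa$.
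For each $\vbf$, fix a map $w_{\vbf}:\mathbb Z_\kappa\to\{1,\ldots,m\}$
that takes each value $i$ exactly $v_i$ times.

A \emph{trip} of block $j$ is specified by a starting slot,
say of phase $(\vbf,E,\theta_0)$, and a shift $\sigma\in\{0,\ldots,m-1\}$,
subject to the condition that the starting slot has row $\theta_0+\sigma\bmod\kappa$.
The trip proceeds in three steps.
\begin{enumerate}
\item It makes $\kappa$ passes through main fibers.
A pass that begins in row $\theta$ uses the fiber $a_{w_{\vbf}(\theta)+\sigma}S_j$,
with the index taken modulo $m$.
\item It passes through the correction fibers $f_lS_j$ with $l\in E$, in increasing order of $l$.
\item The delay so far is $(qb+y)S_j$, with $0\le y<b$ and $0\le q\le\lambda-1$.
The trip adds $(\lambda-1-q)S_{j+1}$ by passing through carry fibers in increasing order,
following the binary expansion of $\lambda-1-q$.
\end{enumerate}
We call $y$ the \emph{digit} of the trip.
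A trip keeps its phase and group, makes $\kappa+O(m^{2/3})$ passes, and has total delay
\begin{equation}\label{eq:trip}
yS_j+(\lambda-1)S_{j+1}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:trips}.

\begin{lemma}\label{lem:trips}
For large $m$, the trips of each block have the following properties.

(i) No two trips enter the same main fiber in the same slot.

(ii) In any slot, at most $A$ trips start, at most $A$ end,
and at most $A$ enter any given correction or carry pool.

(iii) For each frame, group, and digit $y$,
at least $3\lceil P/(b-1)\rceil$ trips of digit $y$ start in that frame and group.
\end{lemma}

\subsection{The Routes}

A packet of delay $x<S_{4b}$ makes one pass through the entry pool of delay $x$,
or no pass if $x=0$. All other packets are called \emph{long}.

For a long packet, let $g$ and $c$ be the group and the phase of its departure slot $e$,
and put $\bar c=c\bmod(b-1)$.
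Define its \emph{zone} $z\ge2b$ and its \emph{level} $\ell$ by
\[
S_{2z}\le x<S_{2z+2},\qquad\ell=2b\left(\left\lfloor\frac{z-g}{b}\right\rfloor-1\right).
\]
Then $\ell\ge0$ and $2z-6b+4\le\ell\le2z-2b$.
The packet is \emph{slow} if $z+1\equiv g\pmod b$, and \emph{regular} otherwise.
Its \emph{offset} and \emph{reduced delay} are
\[
u=\bar c\,(S_0+\cdots+S_{\ell-1}),\qquad x^*=x-u-\Lambda_\ell.
\]
We have $u<S_\ell\le x/b^{2b}$ and $\Lambda_\ell\le2\lambda S_\ell$. So, for large $m$,
\begin{equation}\label{eq:half}
S_\ell+\Lambda_\ell\le x/2\qquad\text{and}\qquad x^*\ge x/2.
\end{equation}
Define the digits and the checkpoints of the packet by
\[
y_j=\lfloor x^*/S_j\rfloor\bmod b,\qquad
T_j=t+(x^*\bmod S_j)+\Lambda_{\min\{j,\ell\}}\qquad(0\le j\le N).
\]
Then $T_N=e-u$, and
\begin{equation}\label{eq:remain}
e-T_j=S_j\lfloor x^*/S_j\rfloor+u+\Lambda_\ell-\Lambda_{\min\{j,\ell\}}.
\end{equation}
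In particular, every $T_j$ has phase $c$ and group $g$.
The packet is routed as follows. Passes of delay zero are omitted.

\emph{Step 1 (entry).}
It goes from $t$ to $T_0$ through the entry pool of delay $x^*\bmod S_0$.

\emph{Step 2 (blocks $j=0,\ldots,\ell-1$).}
Let $p$ be the frame of $T_j$.
The packet reserves an unreserved trip of block $j$ and digit $y_j$
that starts in frame $p+2$ and group $g$.
It is \emph{transferred} from $T_j$ to the start of the trip, and takes the trip.
It is then transferred from the end of the trip to the slot of phase $c$ and group $g$ two frames later.
Finally, it passes through the padding pool.
By (\ref{eq:trip}), it is now at $T_j+y_jS_j+\lambda S_{j+1}=T_{j+1}$.

Each transfer consists of two passes, joined at the \emph{meeting slot},
which is the slot of phase $j\bmod P$ and group $g$ in the intermediate frame.
Both passes have delays in $\{b,2b,\ldots,(2P-1)b\}$.
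The four passes of the two transfers use the four sets of transfer pools, respectively.

\emph{Step 3 (from $T_\ell$ to $T_N$).}
A slow packet makes, for $j=\ell,\ldots,N-1$ in turn,
$y_j$ passes through the slow pool of delay $1$ in block $j$,
followed by $y_j$ passes through the slow pool of delay $S_j-1$.
This takes it from $T_j$ to $T_{j+1}$.

A regular packet uses the $\mathcal C$-transform of $x^*$ on the main fibers of blocks $\ell,\ldots,N-1$.
In the order listed, these delays are nondecreasing multiples of $S_\ell$, starting with $S_\ell$.
By Lemma~\ref{lem:code}(i), each is at most twice the preceding one, and $S_N$ is at most twice the last.
Scan them backwards, starting from the remainder $x^*$,
and select and subtract each delay that does not exceed the current remainder.
By induction,
\begin{equation}\label{eq:remainder}
\text{the remainder after a fiber of delay $D$ has been scanned is less than $D$.}
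\end{equation}
The final remainder is therefore $x^*\bmod S_\ell$.
The packet passes through the selected fibers in the order listed, and reaches $T_N$.

\emph{Step 4 (exit).}
It goes from $T_N$ to $e$ through the exit fiber of delay $u$.

Step 2 takes $\kappa+O(m^{2/3})$ passes per block.
Step 3 involves only the blocks $\ell\le j\le2z+1$, of which there are fewer than $6b$,
so its number of passes is bounded independently of $N$.
The total is therefore as stated in Proposition~\ref{prop:route}.

\subsection{Absence of Collisions}

We need two more lemmas, which are proved in Appendices~\ref{app:count} and~\ref{app:zones}.
Both concern the long packets of an admissible set.

\begin{lemma}\label{lem:count}
(i) For each $j$, at most two packets have given values of $T_j$ and $\min\{j,\ell\}$.

(ii) For each $j$, group $g$, frame $p$, and digit $y$,
at most $3\lceil P/(b-1)\rceil$ packets of group $g$ have $\ell>j$, $y_j=y$, and $T_j$ in frame $p$.
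\end{lemma}

\begin{lemma}\label{lem:zones}
If the routes of two packets enter main or slow fibers in the same slot,
then their zones differ by at most one.
\end{lemma}

\bproof \textbf{(Proof of Proposition~\ref{prop:route})}
It remains to show that no reservation fails.
We bound the total demand for each resource.
The bounds do not depend on which free trips or fibers were chosen,
so they hold whatever the order in which the packets are treated.

\emph{Trips.}
There are enough trips, by Lemma~\ref{lem:count}(ii) and Lemma~\ref{lem:trips}(iii).
Distinct packets hold distinct trips,
so the correction and carry pools suffice by Lemma~\ref{lem:trips}(ii).

\emph{Entry, exit, and padding pools.}
By (\ref{eq:adm}), at most two packets arrive in one slot.
Two packets entering an exit fiber together would have the same departure slot.
Packets entering the padding pool of block $j$ together have the same $T_{j+1}$ and have $\ell\ge j+1$,
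so there are at most two of them by Lemma~\ref{lem:count}(i).

\emph{Transfer pools.}
Fix one such pool and an entry slot. This fixes both ends of the pass.
One end is the meeting slot, which determines $j\bmod P$,
so at most $\lceil N/P\rceil$ blocks are possible.
For a given block $j$, the other end is, according to the set containing the pool,
$T_j$, the start of a trip, the end of a trip, or $T_{j+1}-(S_{j+1}-4U)$.
By Lemma~\ref{lem:count}(i) and Lemma~\ref{lem:trips}(ii), it is shared by at most $A$ packets.

\emph{Slow pools.}
Fix a slow pool of block $j$ and an entry slot $s$.
By Lemma~\ref{lem:zones}, the packets concerned lie in at most two zones.
The zone of a slow packet determines its group $g$, and hence its level.
For the pool of delay $1$, we have $s=T_j+i$ with $0\le i<b$.
For the other pool, we have $s=T_{j+1}-i(S_j-1)$ with $0<i<b$.
In both cases $s\equiv g+i\pmod b$, which determines $i$, and hence $T_j$ or $T_{j+1}$.
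Lemma~\ref{lem:count}(i) allows at most two packets per zone, so the pool size $4$ suffices.

\emph{Main fibers.}
Suppose that two packets enter a main fiber of block $j$, of delay $D$, in the same slot $s$.
Both have the group of $s$.
By Lemma~\ref{lem:trips}(i), they are not both on trips.
So one of them is a regular packet in Step 3, with zone $z$ and level $\ell\le j$.
The other has zone at most $z+1$, by Lemma~\ref{lem:zones}.
Since $z+1\not\equiv g\pmod b$, zones $z$ and $z+1$ give the same level in group $g$.
The other packet therefore has level at most $\ell$, and it too is a regular packet in Step 3.
By symmetry, the two levels are equal.
Both departure slots are congruent to $s$ modulo $U$, so the two offsets are also equal.

What remains is the collision argument for the $\mathcal C$-transform (cf.\ \cite{CCLC06}).
Label the packets so that $e<e'$.
For the first, write $x^*=L+D+R$,
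where $R$ is the total delay of the selected fibers that come after the given one in the list.
Define $L'$ and $R'$ in the same way for the second.
By (\ref{eq:remainder}), $0\le L,L'<D$.
We have $s=t+\Lambda_\ell+L$ and $e=s+D+R+u$, and likewise for the second packet. Hence
\[
t'-t=L-L'\le L,\qquad e'-e=R'-R>0.
\]
Consider the first fiber in the backward scan on which the two selections differ.
It contributes to $R$ or to $R'$.
The reduced delay of the packet that rejects it is smaller than
the sum selected by the other packet up to and including this fiber.
As $R<R'$, the rejecting packet is the first one, and $x^*<R'$. Therefore
\[
e'-e=R'-R\ge L+D+1\ge2L+2>2(t'-t)+1.
\]
Since $t'\le s\le e$, this contradicts (\ref{eq:adm}).
\eproof

\section{Conclusion}\label{sec:conclusion}

Under the standard self-routing scheme, the optimal constructions are given by two explicit sequences,
which are distinct exactly when $\gcd(M,k)\ge2$.
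Under arbitrary routing, the optimal size is $2^{(1+o(1))MC(k/M)}$ for each of the three types of queues.
This is exponentially larger whenever $k/M$ tends to a limit in $(0,1)$.

The second result is asymptotic.
It does not give the exact value of $B^*(M,k)$,
and the constants $K_m$ in our construction are far too large for practical use.
The construction also needs a single crossbar and a controller that keeps reservations.
We leave open the optimum for the chain of $2\times2$ switches under arbitrary routing.

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

\emph{Typical vectors.}
Put $\pi=\rho/(1+\rho)$, so that $\gamma=(1+\rho)\pi^{-\rho}$.
Consider independent geometric variables that take the value $v\ge0$ with probability $(1-\pi)\pi^v$.
Their mean is $\rho$.
Each vector of $i$ nonnegative integers with sum $v$ has probability $\gamma^{-i}\pi^{v-\rho i}$. Hence
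\begin{equation}\label{eq:number}
\text{there are at most $\gamma^i\pi^{\rho i-v}$ such vectors.}
\end{equation}
By Stirling's formula, $|\Vcal|=\binom{m+\kappa-1}{\kappa}\ge\gamma^mm^{-O(1)}$.
So $m$ of these variables have sum $\kappa$ with probability at least $m^{-O(1)}$,
and conditionally on this event they are uniformly distributed on $\Vcal$.

Call $\vbf$ \emph{typical} if $v_1+\cdots+v_i\le\rho i+m^{2/3}$ for all $i$.
By Chernoff's bound, the independent variables violate this condition
with probability at most $m\exp(-\Omega(m^{1/3}))$.
Therefore a fraction $1-o(1)$ of $\Vcal$ is typical.

\emph{Choice of the $a_i$.}
Put $\eta=\min\{\gamma,2/\gamma\}-1\in(0,1)$.
Choose $\alpha_1,\ldots,\alpha_m$ independently,
with $\alpha_i$ uniform among the integers in $[2\gamma^i/\eta,\ 2(1+\eta)\gamma^i/\eta]$.
This interval contains at least $\gamma^i$ integers,
and we always have $\alpha_i\le\alpha_{i+1}\le2\alpha_i$. Put
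\[
a_i=\kappa\alpha_i+1,\qquad b=\kappa(\alpha_m+1).
\]
For large $m$, we have $a_m<b=O(m\gamma^m)$, and (i) and (ii) hold.

Fix a typical $\vbf$. Let $\vbf'\in\Vcal$ be another vector,
and let $i$ be the last index at which they differ.
Conditioning on all variables except $\alpha_i$ shows that
$\sum_lv_la_l=\sum_lv'_la_l$ with probability at most $\gamma^{-i}$.
The first $i$ entries of $\vbf$ and $\vbf'$ have the same sum.
So by (\ref{eq:number}), at most $\gamma^i\pi^{-m^{2/3}}$ vectors $\vbf'$ correspond to a given $i$.
The expected number of $\vbf'\ne\vbf$ with the same weighted sum as $\vbf$
is thus at most $m\pi^{-m^{2/3}}$.
By Markov's inequality, this number exceeds $m^2\pi^{-m^{2/3}}$ with probability at most $1/m$.

Consequently, we can fix the $\alpha_i$ and a set $\Vcal'\subseteq\Vcal$ with $|\Vcal'|=(1-o(1))|\Vcal|$
such that each integer is the weighted sum of at most $m^2\pi^{-m^{2/3}}+1$ members of $\Vcal'$.
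For $y\in\mathbb Z_b$, let $F_0(y)$ be the number of $\vbf\in\Vcal'$ with $\sum_iv_ia_i\equiv y\pmod b$.
All weighted sums lie in $[0,\kappa b)$, so
\[
0\le F_0(y)\le Q:=\kappa\,(m^2\pi^{-m^{2/3}}+1)=2^{O(m^{2/3})}.
\]
The average of $F_0$ is $\mu=|\Vcal'|/b\ge m^{-O(1)}$.

\emph{Choice of the $f_l$.}
Let $\nu$ be the least positive integer with $2^\nu\mu\ge5000\,Q\ln b$. Then $\nu=O(m^{2/3})$.
With $\delta=1/50$, define
\[
F_l(y)=F_{l-1}(y)+F_{l-1}(y-f_l),\qquad
\Phi_l=\frac1b\sum_{y\in\mathbb Z_b}\exp(-\delta F_l(y)/Q).
\]
The average of $\Phi_l$ over $f_l\in\{1,\ldots,b\}$ is $\Phi_{l-1}^2$.
We can therefore choose $f_1,\ldots,f_\nu$ in turn so that $\Phi_\nu\le\Phi_0^{2^\nu}$.
For $0\le\xi\le1$, we have $\exp(-\delta\xi)\le1-0.99\delta\xi$.
Hence $\Phi_0\le\exp(-0.99\delta\mu/Q)$.
Since $\exp(-\delta F_\nu(y)/Q)\le b\Phi_\nu$ for every $y$, we obtain, for large $m$,
\[
F_\nu(y)\ge0.99\cdot2^\nu\mu-50\,Q\ln b\ge0.98\cdot2^\nu\mu\ge0.95\cdot2^\nu|\Vcal|/b.
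\]
Finally, $F_\nu(y)$ counts the pairs $(\vbf,E)$ with $\vbf\in\Vcal'$ that attain the residue $y$.
This proves (iii).
\eproof

\section{Proof of Lemma~\ref{lem:trips}}\label{app:trips}

Trips with the same phase and the same shift start in the same row,
and so follow the same sequence of fibers.
Also, any slot at which a trip starts, ends, or enters a fiber
determines its phase $(\vbf,E,\theta_0)$.

(i) Suppose that a trip enters the main fiber $a_iS_j$ in a given slot, of row $\theta$.
Then $\sigma\equiv i-w_{\vbf}(\theta)\pmod m$, which determines $\sigma$.
The number of passes already made is $(\theta-\theta_0-\sigma)\bmod\kappa$.
This determines the starting slot, and hence the trip.

(ii) Consider the start of a trip, its end, or its entry into a given correction or carry pool.
The $\kappa$ main passes together preserve the row, and so do the carry passes.
The row at the point considered is therefore $\theta_0+\sigma+f$ modulo $\kappa$,
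where $f$ is the sum of the $f_l$ already used.
The number $f$ depends only on $E$ and on the point considered.
So the slot determines $\sigma\bmod\kappa$, which leaves at most $A$ values of $\sigma$.
Each value determines the starting slot.

(iii) Fix a frame and a group.
For every $(\vbf,E,\sigma)$, exactly one $\theta_0$ gives a trip that starts there.
Its main passes begin once in each row,
so the vector counting its uses of the $m$ fibers is the cyclic shift of $\vbf$ by $\sigma$.
Each cyclic shift permutes $\Vcal$.
By Lemma~\ref{lem:code}(iii), the number of these trips with digit $y$ is therefore at least
\[
0.95\,m\,2^\nu|\Vcal|/b=0.95\,(m/\kappa)\,P/b\ge3.16\,P/b,
\]
where we used $\kappa/m<\rho_*<0.3$.
Lemma~\ref{lem:code}(iii) also implies $2^\nu|\Vcal|\ge b$, so $P/b\ge\kappa$.
As $m\to\infty$, both $b$ and $P/b$ tend to infinity.
Thus $3\lceil P/(b-1)\rceil=(3+o(1))P/b$, and (iii) follows.
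\eproof

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

(i) Put $i=\min\{j,\ell\}$.
The slot $T_j$ determines $c$, and hence $\bar c$.
By (\ref{eq:remain}),
\[
e-T_j\equiv\bar c\,(S_0+\cdots+S_{i-1})\pmod{S_j}.
\]
So the departure slots of the packets in question are congruent modulo $S_j$.
By the definition of $T_j$, their arrival slots differ by at most $S_j-1$.
They all satisfy $t\le T_j\le e$, so by (\ref{eq:adm})
their departure slots differ by at most $2S_j-1$.
Hence there are at most two of them.

(ii) Take two of the packets in question.
Since $\ell>j$, we have $e-T_j\ge\lambda S_{j+1}>U$, and likewise for the second packet.
As $|T_j-T'_j|\le U-1$, each arrives before the other departs.
Moreover, $|t-t'|\le U+S_j-2$.
By (\ref{eq:adm}) and $S_j\ge3U$,
\begin{equation}\label{eq:window}
|(e-T_j)-(e'-T'_j)|\le2(U+S_j-2)+1+(U-1)<3S_j.
\end{equation}
Put $\Sigma=S_0+\cdots+S_j$. By (\ref{eq:remain}),
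\[
e-T_j\equiv yS_j+\bar c\,\Sigma\pmod{S_{j+1}}.
\]
Since $(b-1)\Sigma=S_{j+1}-S_0$, the $b-1$ residues $\bar c\,\Sigma$, $0\le\bar c\le b-2$,
are distinct modulo $S_{j+1}$, and all cyclic gaps between them are at least $\Sigma\ge S_j$.
By (\ref{eq:window}), the quantity $e-T_j$ therefore takes at most three values.

Each value determines $\bar c$, and so leaves at most $\lceil P/(b-1)\rceil$ possibilities for $c$.
Each $c$ determines $T_j=pU+cb+g$, hence $e$, and hence the packet.
\eproof

\section{Proof of Lemma~\ref{lem:zones}}\label{app:zones}

We first show that if a packet enters a main or slow fiber in slot $s$, then
\begin{equation}\label{eq:early}
e-s\ge x/(4b).
\end{equation}
There are three cases, and each uses (\ref{eq:half}).

\emph{Case 1: the packet is on a trip.}
Then $s-t\le T_\ell-t\le S_\ell+\Lambda_\ell\le x/2$.

\emph{Case 2: it is a regular packet in Step 3.}
Let $D$ be the delay of the fiber, and let $L$ be the remainder after this fiber is scanned.
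Then $L<D\le x^*-L$ by (\ref{eq:remainder}).
Hence $e-s\ge x^*-L>x^*/2\ge x/4$.

\emph{Case 3: it is a slow packet in Step 3, in block $j$.}
Its last pass in this block has delay $S_j-1$, so $s\le T_{j+1}-(S_j-1)$.
Put $R=S_{j+1}\lfloor x^*/S_{j+1}\rfloor$. By (\ref{eq:remain}),
\[
e-s\ge R+\frac{S_j}{2}\ge\frac{R+S_{j+1}}{2b}>\frac{x^*}{2b}\ge\frac{x}{4b}.
\]

Now let two packets with $e<e'$ enter such fibers in slot $s$.
Since $t'\le s<e$, both (\ref{eq:adm}) and (\ref{eq:early}) apply. They give
\[
x'\ge e-s\ge\frac{x}{4b},\qquad
x'=x+(e'-e)-(t'-t)\le x+(t'-t)+1\le2x.
\]
As $b\ge4$, the two delays are within a factor $b^2$ of each other.
Their zones therefore differ by at most one.
\eproof

\section{Proof of Corollary~\ref{cor:gap}}\label{app:gap}

By Theorem~\ref{thm:main}, it suffices to show that $\limsup M^{-1}\log G(M,k)<C(\rho)$.
We use the optimal sequence $\nbf=\cbf(M,k)$, for which $G(M,k)=X_k-1$.

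\emph{Case 1: $\rho<1/2$.}
Put $\tau=1/\rho>2$.
By (\ref{eq:ratio}) and the inequality of arithmetic and geometric means, $X_k\le(2+M/k)^k$.
The upper limit is thus at most $\rho\log(2+\tau)$.
This is less than $1$, because $2+\tau<2^\tau$.
It is also less than $H(\rho)$, because
\[
H(\rho)=\rho\log\big((1+\tau)(1+1/\tau)^\tau\big)\ge\rho\log(2+2\tau).
\]

\emph{Case 2: $\rho\ge1/2$.}
Here $C(\rho)=1$.
For large $M$, every $n_i$ is $1$ or $2$, $n_1=2$, and exactly $M-k$ entries equal $2$.
Fix an integer $W>\rho/(1-\rho)$.
For large $M$, any $W$ consecutive entries have sum at least $\lfloor WM/k\rfloor\ge W+1$,
and so include a $2$.

Put $\xi_i=X_i/X_{i-1}-2\in[0,2)$. By (\ref{eq:rec}),
\[
\xi_1=1,\qquad\xi_i=n_i-1+\frac{\xi_{i-1}}{2+\xi_{i-1}}.
\]
Thus $\xi_i\ge1$ when $n_i=2$, and $\xi_i\ge\xi_{i-1}/4$ always.
It follows that $\xi_i\ge4^{-W}$ for all $i$.
By Theorem~\ref{thm:value}, the ratio $d_{s_i}/d_{s_{i-1}}$ is $2$ when $n_i=1$.
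When $n_i=2$, it is $3+1/(1+\xi_{i-1})\le4\vartheta$, where $\vartheta<1$ depends only on $W$.
Since $d_{s_1}=2$ and $X_k\le2d_{s_k}$,
\[
X_k\le4\cdot2^{2k-M}(4\vartheta)^{M-k-1}=2^M\vartheta^{M-k-1}.
\]
The upper limit is therefore at most $1+(1-\rho)\log\vartheta<1$.
\eproof

\end{document}
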